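\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\la{\lambda}
\def\F{{\mathbb F}}
\def\E{\mathsf{E}}
\def\FF{\widehat}

\title{A short proof of Shkredov's incidence theorem\\ for modular hyperbolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
We give an elementary and self--contained proof of Shkredov's bound for the number of solutions to $(a+b)(c+d)=\la$ in arbitrary subsets of $\F_p$, in a slightly stronger form. The argument starts from Lewko's auxiliary polynomial and ends with the Wronskian of two polynomials in one variable. It needs no group actions, no earlier incidence theorem, no B\'ezout theorem and no Weil bound.
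}

\section{Introduction}
\label{sec:introduction}

Fix an odd prime $p$. For $A,B\subseteq \F_p$ write $A+B$ and $AB$ for the sets of all sums $a+b$ and of all products $ab$ with $a\in A$, $b\in B$. According to the sum--product principle, a set of moderate size cannot be highly structured for both operations at once. Since the work of Elekes \cite{Elekes}, the usual way to quantify this has been to count incidences between points and curves. Here the curves are translates of a hyperbola. Given $A,B,C,D\subseteq\F_p$ and $\la\neq0$, put
\[
\sigma=|\{(a,b,c,d)\in A\times B\times C\times D ~:~ (a+b)(c+d)=\la\}| \,.
\]

Bourgain \cite{Bourgain} obtained a power saving for such incidences from Helfgott's theorem \cite{Helfgott} on growth in ${\rm SL}_2(\F_p)$. Explicit exponents were found by Shkredov, whose main result \cite[Theorem 1]{Sh} is the inequality
\begin{equation}\label{f:Sh}
\sigma-\frac{|A||B||C||D|}{p}\lesssim |A|^{1/4}|B||C||D|^{1/2}+|A|^{3/4}(|B||C|)^{41/48}|D|^{1/2}\,.
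\end{equation}
He bounds $\sigma$ by a non--abelian energy of a set of matrices and reduces this energy to a sum--product estimate, which in turn rests on Rudnev's point--plane theorem \cite{Rudnev}. Rudnev and Wheeler \cite{RW}, and then Warren and Wheeler \cite{WW}, improved the exponents for sets which are small in terms of $p$. They kept the group--theoretic scheme and combined it with the point--line bound of Stevens and de Zeeuw \cite{SdZ}.

Our aim is to prove the following statement from scratch.

\begin{theorem}\label{t:main}
For all $A,B,C,D\subseteq\F_p$ and all $\la\neq0$,
\begin{equation}\label{f:main}
\left|\sigma-\frac{|A||B||C||D|}{p}\right|\ll |B||C|+|A|^{3/4}(|B||C|)^{5/6}|D|^{1/2}\,.
\end{equation}
\end{theorem}

Since $5/6=40/48$, and since \eqref{f:Sh} is trivial when one of the sets is empty, Theorem \ref{t:main} gives \eqref{f:Sh} for sets of all sizes. Moreover, the estimate is two--sided and has no logarithms. We deduce it from a bound of Szemer\'edi--Trotter type.

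\begin{theorem}\label{t:ST}
Let $P,L\subseteq\F_p^2$, $|P|=m$, $|L|=n$, and let $\la\neq0$. The number $I(P,L)$ of pairs $(u,v)\in P\times L$ such that $u+v$ lies on the hyperbola $xy=\la$ satisfies
\[
I(P,L)\le 24(mn)^{2/3}+6m+6n+\frac{108\,mn}{p}\,.
\]
\end{theorem}

The application to sets with small sumset, \cite[Corollary 2]{Sh}, follows as well, with $2/3$ in place of $149/156$.

\begin{corollary}\label{c:r_AA}
If $A\subseteq\F_p$, $|A+A|=K|A|$ and $\la\neq0$, then
\[
|\{(a_1,a_2)\in A\times A ~:~ a_1a_2=\la\}|\ll \frac{K^2|A|^2}{p}+K^{4/3}|A|^{2/3}\,.
\]
\end{corollary}

The contribution of this note is the proof of Theorem \ref{t:ST}, whose statement is known up to the constants. Lewko \cite{Lewko} and, independently, Miao and Xie \cite{MX} recently established such a bound for points and lines. Le Quang-Ham \cite{Le} extended Lewko's method to two--parameter families of curves, and \cite[Corollary 8.3]{Le} covers translates of a hyperbola. Together with the deduction in Section \ref{sec:asymptotic}, that corollary gives the most direct route to \eqref{f:Sh} through the earlier literature that we know. There is also a very recent two--page proof of the theorem for lines \cite{TwoPage}, which refers to \cite{Le} for curves. Its full text was not available to us, so we claim no priority for our method in the case of lines.

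The arguments of \cite{Lewko} and \cite{Le} have three steps. First one constructs a polynomial in three variables which vanishes on all the given curves. Then one shows that at a popular point it has high contact with \emph{every} curve of the family through that point. We borrow both of these steps. The third and hardest step bounds the sum of the contact orders over the whole plane. For lines it requires a squarefree polynomial, the passage to a field of rational functions, a B\'ezout inequality with multiplicities and a separate count of exceptional points. For curves, \cite{Le} uses in addition resultants and derivations of function fields.

We avoid this global bound altogether. Looking at one curve at a time, we show by counting the roots of a single Wronskian that the $x$-- and $y$--derivatives of the auxiliary polynomial vanish on the given curves too. This is impossible for a polynomial of least degree. Thus the only tools for Theorem \ref{t:ST} are a dimension count and the bound for the number of roots of a polynomial in one variable. The pattern of pruning, taking the least degree and differentiating comes from the solution of the joints problem \cite{GK}, \cite{KSS}, \cite{Quilodran}. The Wronskian is used as in the well--known proof of the Mason--Stothers theorem, see \cite{Snyder}. The exact main term in \eqref{f:main} comes from the elementary bound of Kloosterman \cite{Kloosterman}, whose short proof is included.

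Throughout, $X\ll Y$ means $X\le cY$ with an absolute constant $c$, while $\lesssim$ allows logarithmic factors. Results of \cite{Sh} are numbered as in its arXiv version.

\section{Notation}
\label{sec:notation}

We fix $\la\in\F_p^*=\F_p\setminus\{0\}$ and put
\[
\gamma(t)=(t,\la/t)\,,\qquad H=\{\gamma(\tau) ~:~ \tau\in\F_p^*\}\,.
\]
Elements $u\in P$ and $v\in L$ are called \emph{incident} if $u+v=\gamma(\tau)$ for some $\tau\in\F_p^*$, that is, if the point $u$ lies on the hyperbola $H-v$. We call $\tau$ the \emph{parameter} of the incidence. Different incidences with the same $u$, or with the same $v$, have different parameters. We always write $m=|P|$ and $n=|L|$.

In Lemma \ref{l:Wronskian} and in Section \ref{sec:incidences} the letters $x,y,s,t,h$ are indeterminates. Identities between them are identities of (Laurent) polynomials, derivatives are formal, and roots are counted with multiplicity.

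A set is identified with its indicator function. The Fourier transform of $f:\F_p^2\to\mathbb{C}$ is
$\FF{f}(\xi)=\sum_w f(w)e^{-2\pi i\,\xi\cdot w/p}$,
so Parseval's identity reads $\sum_\xi|\FF f(\xi)|^2=p^2\sum_w|f(w)|^2$.

\section{Preliminaries}
\label{sec:preliminaries}

The first lemma takes the place of B\'ezout's theorem.

\begin{lemma}\label{l:Wronskian}
Let $k,l$ be positive integers with $3kl\le p$, and let $U,V\in\F_p[t]$ have degrees less than $3kl$. Suppose that $(t-\tau)^{k+1}$ divides $\tau^2U-V$ for $6l$ different $\tau\in\F_p$. Then $U=V=0$.
\end{lemma}

\begin{proof}
Put $G_\tau=\tau^2U-V$. For each of the given $\tau$ the Wronskian
\[
W=U'V-UV'=UG'_\tau-U'G_\tau
\]
is divisible by $(t-\tau)^k$. Its degree is less than $6kl$, so $W=0$.

It follows that $U$ and $V$ are linearly dependent. Indeed, otherwise their span has a basis of two monic polynomials of different degrees $i,j<p$. The Wronskian of this basis is a constant multiple of $W$, but it contains the nonzero term $(i-j)t^{i+j-1}$.

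So $U=\alpha F$ and $V=\beta F$, where $(\alpha,\beta)\in\F_p^2\setminus\{0\}$ and $\deg F<3kl$. Now $G_\tau=(\alpha\tau^2-\beta)F$, and the scalar factor vanishes for at most two $\tau$. Hence $F$ has at least $(6l-2)(k+1)>3kl$ roots, and $F=0$.
\end{proof}

The second lemma is classical and is needed only for large sets. It is the Fourier argument of \cite{HIS} with the estimate of \cite{Kloosterman} instead of Weil's.

\begin{lemma}\label{l:large}
For all $P,L\subseteq\F_p^2$ one has $|I(P,L)-mn/p|\ll p^{3/4}(mn)^{1/2}$.
\end{lemma}

\begin{proof}
Let $r(w)$ be the number of $(a,b)\in(\F_p^*)^2$ with $\gamma(a)+\gamma(b)=w$, that is, with $a+b=w_1$ and $abw_2=\la w_1$. Then $r(0)=p-1$. If $w\neq0$ and a solution exists, then $w_2\neq0$, so $a+b$ and $ab$ are determined and $r(w)\le2$. Since $\sum_w r(w)=(p-1)^2$, Parseval's identity gives
\[
\sum_\xi|\FF H(\xi)|^4=p^2\sum_w r(w)^2\le3p^2(p-1)^2\,.
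\]
For $\xi\neq0$ the function $\FF H$ takes the same value at the $p-1$ different points $(z\xi_1,z^{-1}\xi_2)$, $z\in\F_p^*$. Therefore $|\FF H(\xi)|^4\le3p^3$. By Fourier inversion,
\[
I(P,L)=p^{-2}\sum_\xi\FF H(\xi)\,\overline{\FF P(\xi)\FF L(\xi)}\,.
\]
The term $\xi=0$ equals $mn/p-mn/p^2$, and $mn/p^2\le(mn)^{1/2}$. By Cauchy--Schwarz and Parseval, the sum of the other terms is at most $(3p^3)^{1/4}(mn)^{1/2}$ in absolute value.
\end{proof}

\section{Incidences for hyperbolas}
\label{sec:incidences}

The next proposition is the heart of the proof. Theorem \ref{t:ST} follows from it by a choice of $k$ and $l$.

\begin{proposition}\label{p:kl}
Let $P,L\subseteq\F_p^2$, and let $k,l$ be positive integers with $k^2l\ge3n$ and $3kl\le p$. Then
\begin{equation}\label{f:kl}
I(P,L)\le6km+6ln\,.
\end{equation}
\end{proposition}

\begin{proof}
Remove, one at a time, elements of $P$ with fewer than $6k$ remaining incidences and elements of $L$ with fewer than $6l$ remaining incidences. At most $6km+6ln$ incidences are lost. So if \eqref{f:kl} fails, we are left with nonempty sets, still denoted by $P$ and $L$, such that $|L|\le n$, each $u\in P$ has at least $6k$ incidences, and each $v\in L$ has at least $6l$ incidences. We show that this is impossible.

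\medskip
\noindent\emph{Step 1. The auxiliary polynomial.}
The polynomials $Q\in\F_p[x,y,t]$ with
\[
\deg_xQ<kl\,,\qquad \deg_yQ<kl\,,\qquad \deg_tQ<k
\]
form a space $\mathcal V$ of dimension $k^3l^2$. For $Q\in\mathcal V$ and $v\in L$ the expression $t^{kl}Q(\gamma(t)-v,t)$ is a polynomial in $t$ of degree at most $2kl+k-2\le3kl-2$. Hence the identities
\begin{equation}\label{f:vanish}
Q(\gamma(t)-v,t)=0\qquad\mbox{for all } v\in L
\end{equation}
amount to fewer than $3kln\le k^3l^2$ homogeneous linear equations. So they have a nonzero solution $Q\in\mathcal V$. Take one of least total degree.

\medskip
\noindent\emph{Step 2. Contact at a point.}
For $u\in P$ put
\[
R_u(s,t)=Q(u+\gamma(t)-\gamma(s),t)\in\F_p[s^{\pm1},t^{\pm1}]\,.
\]
We claim that in this ring
\begin{equation}\label{f:contact}
(t-s)^{k+2}\ \mbox{ divides }\ R_u(s,t)\,.
\end{equation}
Substitute $t=s(1+h)$, so that
\[
\gamma(t)-\gamma(s)=\left(sh,\,-\frac{\la h}{s(1+h)}\right).
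\]
Expanding $Q$ in the monomials $(x-u_1)^i(y-u_2)^jt^\nu$, where $i,j<kl$ and $\nu<k$, we see that $(1+h)^{kl}R_u$ is a linear combination of the terms
\[
s^{i-j+\nu}\,h^{i+j}\,(1+h)^{kl+\nu-j}\,.
\]
Write $(1+h)^{kl}R_u=\sum_{r\ge0}q_r(s)h^r$. Only terms with $i+j\le r$ contribute to $q_r$. Thus $s^rq_r(s)$ is a polynomial of degree at most $2r+k-1$, which is less than $6k$ when $r\le k+1$.

On the other hand, if $u+v=\gamma(\tau)$ with $v\in L$, then $R_u(\tau,t)=0$ by \eqref{f:vanish}, and so $q_r(\tau)=0$ for all $r$. There are at least $6k$ such parameters $\tau$. Therefore $q_0=\dots=q_{k+1}=0$. This proves \eqref{f:contact}, because $h=(t-s)/s$, and both $s$ and $1+h=t/s$ are units.

\medskip
\noindent\emph{Step 3. Lowering the degree.}
The partial derivatives $Q_x,Q_y$ belong to $\mathcal V$. Fix $v\in L$ and consider the polynomials
\[
U(t)=t^{kl}Q_x(\gamma(t)-v,t)\,,\qquad V(t)=\la t^{kl}Q_y(\gamma(t)-v,t)\,.
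\]
As in Step 1, their degrees are less than $3kl$. Let $u\in P$ be incident to $v$, with parameter $\tau$. Since $u-\gamma(\tau)=-v$ and $\gamma'(\tau)=(1,-\la/\tau^2)$, the chain rule gives
\[
\tau^2U(t)-V(t)=-\tau^2t^{kl}\,\frac{\partial R_u}{\partial s}(\tau,t)\,.
\]
By \eqref{f:contact} this polynomial is divisible by $(t-\tau)^{k+1}$ in $\F_p[t^{\pm1}]$, and hence in $\F_p[t]$, as $\tau\neq0$. There are at least $6l$ such parameters, so $U=V=0$ by Lemma \ref{l:Wronskian}.

Since $v\in L$ was arbitrary, both $Q_x$ and $Q_y$ satisfy \eqref{f:vanish}. By the minimality of the degree, $Q_x=Q_y=0$. The degrees of $Q$ in $x$ and $y$ are less than $p$, so $Q$ depends on $t$ alone. But then \eqref{f:vanish} says that $Q=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ST}]
We may assume that $m,n\ge1$. Take
\[
k=\left\lceil n^{2/3}m^{-1/3}+\frac{18n}{p}\right\rceil,\qquad l=\left\lceil\frac{3n}{k^2}\right\rceil.
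\]
If $k\le p/6$, then $3kl\le9n/k+3k\le p$, and \eqref{f:kl} holds by Proposition \ref{p:kl}. If $k>p/6$, then \eqref{f:kl} holds because $I(P,L)\le m|H|<6km$. It remains to note that
\[
km\le(mn)^{2/3}+\frac{18mn}{p}+m\,,\qquad ln\le\frac{3n^2}{k^2}+n\le3(mn)^{2/3}+n\,.\qedhere
\]
\end{proof}

\section{On the asymptotic formula and its consequences}
\label{sec:asymptotic}

Now we specialise to Cartesian products.

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $P=A\times D$ and $L=B\times C$. Then $m=|A||D|$, $n=|B||C|$ and $\sigma=I(P,L)$. Put $\Delta=|\sigma-mn/p|$. Once $b$ and $c$ are fixed, either of $a,d$ determines the other in the equation $(a+b)(c+d)=\la$. So $\sigma\le n\min\{|A|,|D|\}$. The same upper bound holds for $mn/p$, whence
\begin{equation}\label{f:trivial}
\Delta\le n|A|\qquad\mbox{and}\qquad\Delta\le n|D|\,.
\end{equation}
By Theorem \ref{t:ST} at least one of the four bounds
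\[
\Delta\ll n\,,\qquad \Delta\ll m\,,\qquad \Delta\ll(mn)^{2/3}\,,\qquad \Delta\ll mn/p
\]
holds. The first gives \eqref{f:main} at once. In the second and third cases \eqref{f:trivial} yields, respectively,
\[
\Delta^4\ll m\cdot(n|A|)^2\cdot n|D|\qquad\mbox{and}\qquad\Delta^4\ll(mn)^2\cdot n|A|\,.
\]
Both right--hand sides equal $|A|^3|D|^2n^3$, so $\Delta\ll|A|^{3/4}|D|^{1/2}n^{3/4}$, which is more than we need. In the last case Lemma \ref{l:large} and the inequality $|A|^{1/4}|D|\le p^{5/4}$ give
\[
\Delta^3\ll\left(\frac{mn}{p}\right)^2p^{3/4}(mn)^{1/2}=\frac{(|A||D|n)^{5/2}}{p^{5/4}}\le|A|^{9/4}|D|^{3/2}n^{5/2}\,.
\]
Taking cube roots, we arrive at \eqref{f:main}.
\end{proof}

The corollary is obtained by the same shifting trick as in \cite{Sh}.

\begin{proof}[Proof of Corollary \ref{c:r_AA}]
We may assume that $A$ is nonempty. Take $P=(A+A)\times(A+A)$ and $L=(-A)\times(-A)$. For each $w\in H\cap(A\times A)$ and each $v\in L$, the point $w-v$ belongs to $P$ and is incident to $v$. Hence, by Theorem \ref{t:ST},
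\[
|A|^2\,|H\cap(A\times A)|\le I(P,L)\ll K^{4/3}|A|^{8/3}+K^2|A|^2+\frac{K^2|A|^4}{p}\,.
\]
The second term does not exceed the first, because $K\le|A|$.
\end{proof}

\begin{remark}
Let $\E^+(B,C)$ be the number of solutions to $b+c=b'+c'$ with $b,b'\in B$ and $c,c'\in C$. The second bound of \cite[Theorem 16]{Sh} refines \eqref{f:Sh} by putting $(|B||C|)^{19/24}\,\E^+(B,C)^{1/24}$ in place of $(|B||C|)^{41/48}$. Since $\E^+(B,C)\ge|B||C|$, Theorem \ref{t:main} contains this refinement. It also contains \cite[Corollary 21]{Sh}, where the exponent $5/6$ is reached for arithmetic progressions $B$ and $C$. Thus it supplies both incidence estimates used for bilinear forms of Kloosterman sums in \cite[Theorem 34]{Sh}.
\end{remark}

\begin{remark}
If one is willing to use Weil's bound \cite{Weil}, namely $|\FF H(\xi)|\le2\sqrt p$ for $\xi\neq0$, then $p^{3/4}$ in Lemma \ref{l:large} becomes $p^{1/2}$. The last case in the proof of Theorem \ref{t:main} then gives $\Delta^3\ll(mn/p)\cdot pmn=(mn)^2$, and so reduces to the third. Consequently \eqref{f:main} holds with $3/4$ in place of $5/6$.
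\end{remark}

\end{document}
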